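\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{convention}[thm]{Convention}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}

\begin{document}
\title[Homomorphic Expansions of Flat Virtual Pure Tangles]{Classification of Homomorphic Expansions of Flat Virtual Pure Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite type theory of virtual knots~\cite{Kauffman,GPV} is governed by the classical Yang--Baxter equation, and Bar-Natan has proposed~\cite{BHLR,WKO1} that it is a topological form of the Etingof--Kazhdan quantization of Lie bialgebras~\cite{EK1,EK2}. Flat virtual pure tangles, classified by Chu~\cite{Chu}, are what remains of virtual pure tangles when over and under are forgotten.

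We prove a precise form of this proposal, for tangles modulo the braid-like Reidemeister moves. Homomorphic expansions of flat virtual pure tangles, up to conjugation, are in canonical bijection with universal quantizations of Lie bialgebras, up to equivalence. Every homomorphic expansion of virtual pure tangles descends to the flat quotient, and so quantizes all Lie bialgebras. We also identify the group of unipotent outer automorphisms of the flat theory with the Grothendieck--Teichm\"uller group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A universal finite type invariant which respects the operations on a class of knotted objects is called a homomorphic expansion, and finding one tends to be equivalent to a deep problem in algebra. For parenthesized braids that problem is to find a Drinfeld associator~\cite{BN}. For welded foams it is the Kashiwara--Vergne problem~\cite{WKO2,DHR}. Bar-Natan proposed that for virtual knots it is the quantization of Lie bialgebras~\cite{BHLR,WKO1}, and this proposal was the motivation for Chu's classification of flat virtual pure tangles~\cite{Chu}. We prove such an equivalence, and find that it takes place entirely in the flat quotient.

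We first recall the topological side. A \emph{virtual pure tangle} is a Gauss diagram on finitely many labeled oriented intervals, called strands, modulo Reidemeister moves. Throughout this paper we impose only the \emph{braid-like} second and third moves. This is the variant which~\cite{BHLR} singles out as closest to Lie bialgebras; the cyclic moves would confine us to involutive ones (see section~\ref{sec:Examples}). Write $\sigma_{ij}$ for the positive crossing of strand $i$ over strand $j$. \emph{Flat} virtual pure tangles are the quotient by the local relation $\sigma_{ij}=\sigma_{ji}^{-1}$. The \emph{operations} on tangles are relabeling, disjoint union, adding an empty strand, deleting a strand, and stitching the end of one strand to the start of another.

Fix a field $\kk$ of characteristic $0$. Let $\cA^v(n)$ be the span of arrow diagrams on $n$ strands modulo the local 6T relation~\cite{GPV,Polyak}
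\begin{equation}\label{eq:6T}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0 .
\end{equation}
Here $r_{ij}$ is an arrow with tail at site $i$ and head at site $j$, and products are read from left to right along the strands. The flat version $\cA^f(n)$ is the quotient by the local relation $r_{ij}=-r_{ji}$. Both are algebras graded by the number of arrows, and a hat denotes the completion. They carry the same operations as tangles, where deleting a strand kills every diagram with an arrow ending on it.

A \emph{homomorphic expansion} is a map $Z$ from virtual (resp.\ flat virtual) pure tangles to $\hA^v$ (resp.\ $\hA^f$) which commutes with the operations and has $Z(\sigma_{12})=1+r_{12}+(\text{degree}\geq2)$. Two expansions are \emph{conjugate} if they differ by conjugating every strand by one element $u\in\hA(1)$ with constant term $1$.

On the algebraic side, a \emph{universal quantization} is a formula, built from the bracket and the cobracket, which deforms the enveloping algebra of every Lie bialgebra into a Hopf algebra quantizing it (definition~\ref{defn:Quantization}). Drinfeld~\cite{Drinfeld} asked whether one exists, and Etingof and Kazhdan~\cite{EK1,EK2} built one from each associator.

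Their construction also quantizes classical $r$-matrices by a universal formula (see also~\cite{EE}), and this formula is a homomorphic expansion of virtual pure tangles. Haviv~\cite{Haviv} and Brochier~\cite{Brochier} developed this direction, from algebra to diagrams and tangles. Closest to the opposite direction is the work of Enriquez~\cite{En1,En2}, who obtains quantizations from universal $R$-matrices that already lie in a Hopf algebra. An expansion comes with no coproduct, and the main task is to produce one.

\begin{thm}[Classification of Flat Expansions]\label{thm:Flat}
Conjugacy classes of homomorphic expansions of flat virtual pure tangles are in canonical bijection with equivalence classes of universal quantizations of Lie bialgebras. Under this bijection, the value of the expansion on a crossing is the $R$-matrix of Yetter--Drinfeld modules over the quantized Hopf algebra.
\end{thm}

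Flat arrow diagrams describe only antisymmetric $r$-matrices, and all classical knots are trivial in the flat quotient. The theorem says that this quotient nevertheless controls the quantization of \emph{all} Lie bialgebras. It also gives the result for virtual tangles.

\begin{thm}[Virtual Expansions Quantize Lie Bialgebras]\label{thm:Virtual}
Every homomorphic expansion of virtual pure tangles descends to one of flat virtual pure tangles, and hence determines a universal quantization. Every equivalence class of universal quantizations arises from an expansion for which $Z(\sigma_{12})$ is a series of descending arrow diagrams, and such an expansion is unique up to conjugation.
\end{thm}

Here an arrow diagram is \emph{descending} if each tail precedes its head when the strands are traversed in order. Next, let $G$ be the group of continuous automorphisms of $\hA^f$ which commute with the operations and fix $r_{12}$ modulo higher degree. Call the conjugations \emph{inner}.

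\begin{thm}[Symmetries of the Flat Theory]\label{thm:GRT}
The quotient of $G$ by its inner automorphisms is the Grothendieck--Teichm\"uller group $\mathrm{GRT}_1$. It acts freely and transitively on the conjugacy classes of homomorphic expansions of flat virtual pure tangles.
\end{thm}

The proofs start from the observation in~\cite{Chu} that flat tangles are the same as descending ones. Its linear version lets us read a flat arrow diagram as an operator on modules over an arbitrary Lie bialgebra. We then show that the Yang--Baxter equation alone forces the Verma module to be a Hopf algebra. Theorems~\ref{thm:Flat} and~\ref{thm:Virtual} use neither associators nor the Etingof--Kazhdan theorem, so any construction of a homomorphic expansion would reprove that theorem. Theorem~\ref{thm:GRT} uses, in addition, the computation of the derivations of the Lie bialgebra axioms by Merkulov and Willwacher~\cite{MW1}.

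\section{Classification of Homomorphic Expansions}

Tangles are generated by crossings under the operations. An expansion $Z$ is therefore the same as an element $R=Z(\sigma_{12})=1+r_{12}+\cdots$ of $\hA(2)$ which becomes $1$ when either strand is deleted and satisfies
\begin{equation}\label{eq:YB}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},
\end{equation}
together with $R_{21}R_{12}=1$ in the flat case. We treat the flat case first, then the virtual case, and then the symmetries.

\subsection{Generic Diagrams for Lie Bialgebras and Their Modules}

Let $\fa$ be a Lie bialgebra with bracket $\mu$ and cobracket $\delta(x)=x^{[1]}\ot x^{[2]}$. A \emph{Drinfeld--Yetter module} is an object $V$ with an action $\pi(x\ot v)=xv$ and a coaction $\rho(v)=v_0\ot v_1\in V\ot\fa$ such that
\begin{align}
[x,y]v&=x(yv)-y(xv),\label{eq:DY1}\\
v_0\ot\delta(v_1)&=v_{00}\ot(v_{01}\ot v_1-v_1\ot v_{01}),\label{eq:DY2}\\
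\rho(xv)&=xv_0\ot v_1+v_0\ot[x,v_1]+x^{[1]}v\ot x^{[2]}.\label{eq:DY3}
\end{align}
Any object $X$ gives a \emph{trivial} module $X^\circ$, with zero action and coaction. The \emph{Verma module} $M=U(\fa)\cong S(\fa)$ has the left regular action and the unique coaction with $\rho(1)=0$, see~\cite{EK2}. Let $\mathrm{pr}:M\to\fa$ be the projection onto $S^1(\fa)$.

\begin{convention}
Let $\bP$ be the $\kk$-linear symmetric monoidal category freely generated by a Lie bialgebra $\fa$ and countably many \emph{generic} Drinfeld--Yetter modules $V,W,V_1,V_2,\ldots$. Its morphisms are spanned by directed graphs without directed cycles, and are graded by the number of cobrackets and coactions. We adjoin direct summands and direct sums, so that $M$ is an object, and we complete morphisms with respect to the degree. A morphism of $\bP$ is a formula, which can be evaluated on any Lie bialgebra and modules in a category graded in the same way. Formulas written with elements are shorthand for composites of morphisms.
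\end{convention}

A \emph{sorted diagram} on letters $y_1,\ldots,y_N$ assigns a Lie word to each input $\fa$ and an associative word $\alpha_V$ to each input $V$, using each letter once in total. It likewise assigns a Lie word to each output $\fa$ and an associative word $\omega_V$ to each output $V$, again using each letter once. It denotes the morphism which first produces $N$ copies of $\fa$ by cobrackets and coactions, and then absorbs them by brackets and actions. In $\alpha_V$ and $\omega_V$ the rightmost letter is applied first. By~\eqref{eq:DY1} and~\eqref{eq:DY2}, commutators in these words agree with cobrackets and brackets.

\begin{prop}[Sorting, \cite{En2,EE,ATL}]\label{prop:Sorting}
Consider two tensor products of copies of $\fa$ and of the same distinct generic modules. Before completion, the morphisms between them are spanned by sorted diagrams. The only relations are linearity in each word, the relations of the free Lie algebra, and renaming of letters.
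\end{prop}

This is the linear counterpart of the sorting of tangles in~\cite{Chu,BDV}. To sort a diagram, one applies~\eqref{eq:DY3} and the cocycle identity of $\delta$ wherever a splitting follows a merging. Independence is seen on the free Lie algebra over a Lie coalgebra and its induced modules.

\begin{rem}\label{rem:Sorting}
We will use three consequences.
\begin{enumerate}
\item There are no nonzero morphisms between the unit object $\one$ and $\fa^{\ot m}$ for $m>0$.
\item Feeding an input $\fa$ from the coaction of a new generic module is injective on morphisms, because it only regards a Lie word as an associative word. So such a coaction can be \emph{cancelled}. The same holds for actions.
\item Sorting does not change which ends of a diagram are connected. It never creates a directed path from an input to an output where there was none.
\end{enumerate}
\end{rem}

Given a flat arrow diagram, make it descending by $r_{ij}=-r_{ji}$. Then traverse the strands backwards, from the end of the last to the start of the first, applying a coaction at each head and the corresponding action at each tail. Each head is met before its tail, so the result is an endomorphism of $V_1\ot\cdots\ot V_n$. For example,
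\[ r_{12}(v\ot w)=w_1v\ot w_0 . \]

\begin{prop}\label{prop:Descending}
This embeds the algebra $\cA^f(n)$ in $\mathrm{End}(V_1\ot\cdots\ot V_n)$. The image is spanned by the diagrams with no directed path from the input $V_i$ to the output $V_j$ for $i<j$. Deleting a strand corresponds to evaluating on the trivial module $\one$.
\end{prop}
\begin{proof}
In $\cA^f$ the left side of~\eqref{eq:6T} is antisymmetric in its three sites, so we may take the sites in order. Apply~\eqref{eq:DY1} at the first site to the first commutator, \eqref{eq:DY3} at the second site to the second, and~\eqref{eq:DY2} at the third site to the third. The four resulting terms cancel, so the map is well defined. It is clearly multiplicative and compatible with deletion. A diagram with no path of the forbidden kind sorts into descending arrow diagrams, by remark~\ref{rem:Sorting}(3). This identifies the image.

For injectivity, take the linear symmetric monoidal category freely generated by a unital associative algebra $E$ with an antisymmetric solution $r=r'\ot r''$ of~\eqref{eq:6T}. There $\mathrm{Hom}(\one,E^{\ot n})=\cA^f(n)$. The object $E$ is a Lie bialgebra with $\delta(x)=[x\ot1+1\ot x,r]$. It is also a Drinfeld--Yetter module over itself, with left multiplication and $\rho(v)=r''v\ot r'$. Evaluating the image of an arrow diagram on $1\ot\cdots\ot1\in E^{\ot n}$ returns that diagram.
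\end{proof}

From now on we regard $\cA^f(n)$ as an algebra of operators. We write $t=\pi\rho\in\cA^f(1)$ for the diagram with one arrow.

\begin{defn}
An \emph{$R$-matrix} is an element $R=1+r_{12}+\cdots$ of $\hA^f(2)$ which satisfies~\eqref{eq:YB} and becomes $1$ when either strand is deleted.
\end{defn}

\begin{lem}\label{lem:NoInvariants}
If $f\in\cA^f(2)$ is killed by deleting strand $2$, and $[f_{12},r_{13}+r_{23}]=0$, then $f=0$.
\end{lem}
\begin{proof}
Cancel the coaction of $V_3$. Then $f$ commutes with the action of an input $x\in\fa$ on $V_1\ot V_2$. Write $\alpha,\omega$ for the words of $V_2$. In a sorted term of $f$ all letters of $\omega$ come from $\alpha$, so the hypothesis on deletion says that $\alpha$ is never empty.

Sort the commutator of $f$ with $x$, and keep the terms with $\alpha$ empty. They arise only when $x$ acts on $V_2$ before $f$, and passes every coaction through the last term of~\eqref{eq:DY3}. A term of $f$ with $\alpha=y_1\cdots y_N$ then gives the diagram in which $x$ has the word $[\cdots[[y,y_1],y_2],\ldots,y_N]$ and $\omega$ is replaced by $\omega y$. The new letter $y$ is recognizable as the last letter of $\omega y$, and these Lie words are linearly independent for different $\alpha$. Hence $f=0$.
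\end{proof}

\begin{prop}\label{prop:Unitary}
Every $R$-matrix satisfies $R_{21}R_{12}=1$. So $R$-matrices are the same as flat expansions.
\end{prop}
\begin{proof}
By~\eqref{eq:YB} and its image under the relabeling $1\leftrightarrow2$, the element $R_{21}R_{12}$ commutes with $R_{13}R_{23}$. Apply lemma~\ref{lem:NoInvariants} to the lowest term of $R_{21}R_{12}-1$.
\end{proof}

\subsection{The Expansion Map}

We now construct an expansion from a quantization.

\begin{defn}[see \cite{EK2,EE}]\label{defn:Quantization}
A \emph{universal quantization} is a bialgebra structure $H$ on the object $U(\fa)$ of $\bP$ which is the usual one in degree $0$, and whose coproduct has degree $1$ part $\Delta_1$ with $\Delta_1-\Delta_1^{op}=\delta$ on $\fa$. An \emph{equivalence} is a bialgebra isomorphism which is the identity in degree $0$.
\end{defn}

The unit and the counit $\varepsilon$ of $H$ are the usual ones, by remark~\ref{rem:Sorting}(1). Since $U(\fa)$ has an invertible antipode, $H$ has an invertible antipode $S$. Evaluating $H$ on an ordinary Lie bialgebra, with $\delta$ replaced by $\hbar\delta$, gives a quantization in Drinfeld's sense.

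A \emph{Yetter--Drinfeld module} over $H$ is a left module and right comodule, with coaction $\kappa(v)=v_{(0)}\ot v_{(1)}$, such that
\begin{equation}\label{eq:YD}
(h_{(2)}v)_{(0)}\ot(h_{(2)}v)_{(1)}h_{(1)}=h_{(1)}v_{(0)}\ot h_{(2)}v_{(1)} .
\end{equation}

\begin{defn}
A \emph{lift} for $H$ is a Yetter--Drinfeld structure over $H$ on the generic module $V$, whose action in degree $0$ is the given action of $U(\fa)$.
\end{defn}

\begin{rem}\label{rem:FirstOrder}
Let $H$ be any bialgebra which equals $U(\fa)$ in degree $0$, with a lift. The morphisms $V\to V\ot U(\fa)$ of degree $1$ are spanned by $\rho$ and $t\ot1$. So the counit axiom gives $\kappa(v)=v\ot1+\gamma\rho(v)+\cdots$ for a scalar $\gamma$. Write $\Delta_1(x)=x'\ot x''$ for $x\in\fa$. By~\eqref{eq:DY3}, the degree $1$ part of~\eqref{eq:YD} for $h=x$ reads
\[ \gamma\,x^{[1]}v\ot x^{[2]}=x'v\ot x''-x''v\ot x' . \]
Taking $v=1\in M$, we see that $H$ is a universal quantization if and only if $\gamma=1$.
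\end{rem}

\begin{prop}\label{prop:Lift}
Every universal quantization $H$ has a lift. Any two lifts are conjugate by an element $u\in\hA^f(1)$ with constant term $1$.
\end{prop}
\begin{proof}
We apply the quantization to a first order extension of $\fa$ by $V$. Consider the category of objects $X_0\oplus X_1$ of $\bP$ with summands of weights $0$ and $1$, where morphisms preserve weight and the tensor product discards weight $2$. Give $\fa$ weight $0$ and $V$ weight $1$. Then $\fb=\fa\oplus V$ is a Lie bialgebra with
\[ [x,v]=xv,\qquad \delta(v)=v_0\ot v_1-v_1\ot v_0, \]
since its axioms in weight $1$ are~\eqref{eq:DY1}--\eqref{eq:DY3}. Its quantization is $H\oplus B$, where $B=U(\fa)V$ as an object. The bialgebra axioms in weight $1$ say that $B$ is a Hopf bimodule over $H$.

\emph{Existence.} We use the structure of Hopf bimodules~\cite{Woronowicz}. The left coinvariants $B'\subset B$ are the image of the idempotent $P(\beta)=S(\beta_{(-1)})\beta_{(0)}$. They form a Yetter--Drinfeld module under the right coaction and the action $h\triangleright\beta=h_{(2)}\beta S^{-1}(h_{(1)})$. These facts are formal consequences of the axioms, so they hold in $\bP$. The degree $0$ part $P_0$ of $P$ is the projection $hv\mapsto\varepsilon(h)v$ onto $V$. The morphism $PP_0+(1-P)(1-P_0)$ is the identity in degree $0$ and conjugates $P_0$ to $P$, so it identifies $V$ with $B'$. In degree $0$ the action $\triangleright$ is the adjoint action on $V\subset\fb$. Thus we have a lift.

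\emph{Uniqueness.} Let $N=\one\oplus V$, and write $o$ for the generator of the weight $0$ summand. Extend the Drinfeld--Yetter structure of $V$ by setting
\[ xo=0\quad(x\in\fa),\qquad vo=v\quad(v\in V\subset\fb),\qquad\rho(o)=0 . \]
This makes $N$ a Drinfeld--Yetter module over $\fb$. Indeed, the only new nontrivial instances of the axioms are $[x,v]o=x(vo)$ and $\rho(vo)=v_0o\ot v_1$.

Take any lift and evaluate it on $(\fb,N)$. Then $N$ becomes a Yetter--Drinfeld module over $H\oplus B$. A diagram whose inputs lie in $\fa$ and in $N$ never produces an element of $V\subset\fb$. So the action of $H$ and the coaction on $V\subset N$ are those of the chosen lift, while $ho=\varepsilon(h)o$ and $\kappa(o)=o\ot1$.

Define $u:B'\to V$ by $u(\beta)=\beta o$. Then $u(h\triangleright\beta)=h\,u(\beta)$. For $\beta\in B'$ we have $\Delta\beta=1\ot\beta+\beta_{(0)}\ot\beta_{(1)}$, so~\eqref{eq:YD} for $\beta$ and $o$ reads
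\[ \kappa(u\beta)+o\ot\beta=o\ot\beta+u(\beta_{(0)})\ot\beta_{(1)} . \]
Hence $u$ is a morphism of Yetter--Drinfeld modules from the lift constructed above to the chosen one. It is the identity in degree $0$, and it lies in $\hA^f(1)$ by proposition~\ref{prop:Descending}.
\end{proof}

Given $H$ and a lift, put
\begin{equation}\label{eq:RfromH}
R(v\ot w)=w_{(1)}v\ot w_{(0)} .
\end{equation}
This lies in $\hA^f(2)$ by proposition~\ref{prop:Descending}, and it begins with $1+r_{12}$ by remark~\ref{rem:FirstOrder}. It becomes $1$ on a trivial module by remark~\ref{rem:Sorting}(1). On $z\ot v\ot w$ the two sides of~\eqref{eq:YB} are
\[ (w_{(2)}v)_{(1)}w_{(1)}z\ot(w_{(2)}v)_{(0)}\ot w_{(0)}
\quad\text{and}\quad
w_{(2)}v_{(1)}z\ot w_{(1)}v_{(0)}\ot w_{(0)}, \]
which agree by~\eqref{eq:YD}. So $R$ is an $R$-matrix. Changing the lift conjugates $R$, and transporting the lift along an equivalence does not change $R$.

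\begin{defn}
The \emph{expansion map} $\cE$ sends the equivalence class of $H$ to the conjugacy class of the $R$-matrix~\eqref{eq:RfromH}.
\end{defn}

\begin{prop}\label{prop:Reconstruction}
Every $R$-matrix has the form~\eqref{eq:RfromH} for some universal quantization $H$ and some lift. It determines $H$ up to equivalence.
\end{prop}

This is proved in the next section. It implies theorem~\ref{thm:Flat}. The first statement says that $\cE$ is surjective. If $\cE(H)=\cE(H')$, we may conjugate one lift so that the two $R$-matrices are equal, and then the second statement gives injectivity.

\subsection{Expansion map is bijective}

We first prove three linear lemmas. Let $X$ and $Y$ be objects which do not involve the generic module $W$.

\begin{defn}
A morphism $e:X\ot W\to Y\ot W$ is \emph{$W$-descending} if it is a sum of terms consisting of a morphism $W\to W\ot\fa^{\ot m}$ followed by a morphism $X\ot\fa^{\ot m}\to Y$. It is \emph{attached} if $m\geq1$ in all terms. It is \emph{simple} if $e=c\rho$, where $\rho$ is the coaction of $W$ and $c:X\ot\fa\to Y$. We put
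\[ \partial e=\rho e-e\rho\;:\;X\ot W\to Y\ot W\ot\fa . \]
\end{defn}

By remark~\ref{rem:Sorting}(3), in each sorted term of a $W$-descending morphism all letters of $\omega_W$ come from $\alpha_W$. If the morphism is attached, some letter of $\alpha_W$ also goes to $Y$. A morphism is simple exactly when $\omega_W$ is empty and $\alpha_W$ is a Lie word.

\begin{lem}\label{lem:Key}
If $e$ is homogeneous and $W$-descending, and $\partial e$ is simple, then $e=c\rho+g\ot t+g'\ot1$ for some $c:X\ot\fa\to Y$ and $g,g':X\to Y$.
\end{lem}
\begin{proof}
Write $\alpha\ot\omega$ for the words of $W$. Call the letters of $\alpha$ which go to $Y$ \emph{free}, and the others \emph{internal}. Write $\alpha\ot\omega\ot\ell$ when the extra output $\fa$ has the Lie word $\ell$. For $\omega=y_1\cdots y_n$, repeated use of~\eqref{eq:DY3} gives
\begin{equation}\label{eq:Partial}
\begin{split}
\partial(\alpha\ot\omega)={}&y\alpha\ot\bigl(\omega\cdot(1\ot y)-\omega\ot y\bigr)+[y,\alpha]\ot\omega\ot y\\
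&+\sum_i\alpha|_{y_i=[y',y'']}\ot y_1\cdots y_{i-1}\cdot(y'y_{i+1}\cdots y_n\ot y'').
\end{split}
\end{equation}
Here $y,y',y''$ are new letters, and a letter $z$ acts by $z\cdot(\omega\ot\ell)=z\omega\ot\ell+\omega\ot[z,\ell]$. The words of $X$ and $Y$ are not affected. By proposition~\ref{prop:Sorting} we may therefore label the free letters and ignore $X$ and $Y$.

Let $F_p$ be the span of the diagrams in which $\alpha$ is a product of at most $p$ Lie words. By the Poincar\'e--Birkhoff--Witt theorem, in the \emph{symbol} space $F_p/F_{p-1}$ the word $\alpha$ is a commutative product of $p$ Lie words. Call an internal letter \emph{lone} if it is one of these factors by itself. Let $p$ be minimal with $e\in F_p$. If $p=0$ then $e=g'\ot1$, so let $p\geq1$.

\emph{Step 1: powers of $t$.} Put $D=\frac12\mu\delta$. For $t=y_1\ot y_1$ the last two terms of~\eqref{eq:Partial} cancel, and the first is $-(1\ot D)\rho$. Hence
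\begin{equation}\label{eq:Kink}
\rho\,t^j=(t\ot1-1\ot D)^j\rho .
\end{equation}
Since $t^{j+1}=\pi\rho\,t^j$, induction shows that $t^j\in F_j$, with symbol $y_1\cdots y_j\ot y_1\cdots y_j$.

\emph{Step 2: the symbol of $e$.} Only the first term of~\eqref{eq:Partial} raises the filtration. Let $\partial_1$ be the map which it induces on symbols. As $\partial e\in F_1$, the symbol of $e$ lies in the kernel of $\partial_1$.

The lone letters of a symbol are interchangeable, so nothing is lost by calling them all $y$. Then $\omega\in U(\ff)$, where $\ff$ is the free Lie algebra on $y$ and the other internal letters, and $\partial_1$ becomes
\[ U(\ff)\to U(\ff)\ot\ff,\qquad\omega\mapsto\omega\cdot(1\ot y)-\omega\ot y . \]
Its kernel is $\kk[y]$. To see this, choose a basis $\{\ell_i\}$ of $\ff$ containing $y$, and let $\bar\omega\in S^q(\ff)$ be the leading Poincar\'e--Birkhoff--Witt term of $\omega$. The component of the image in $S^{q-1}(\ff)\ot\ff$ is $\sum_i(\partial\bar\omega/\partial\ell_i)\ot[\ell_i,y]$. The centralizer of $y$ in $\ff$ is $\kk y$, so this vanishes only if $\bar\omega$ is a multiple of $y^q$. Subtract that multiple and use induction on $q$.

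By step 1 it follows that
\[ e=\sum_jt^jf_j+e', \]
where $f_j\in F_{p-j}$ has only free letters and $e'\in F_{p-1}$. For $p=1$ this is the claim.

\emph{Step 3: $p\geq2$ is impossible.} In this case $\partial e$ vanishes in $F_p/F_{p-1}$. By~\eqref{eq:Kink}, this says that
\[ \sum_jt^j\,\partial f_j\;-\;\sum_jj\,(t^{j-1}\ot D)\rho f_j\;+\;\partial_1e'=0\quad\text{in }F_p/F_{p-1}. \]
In the first sum $\ell$ has one letter. In the second it has two letters, neither of them lone. In the last term it has at least two letters, one of them lone. So the three parts vanish separately, and within each sum the value of $j$ is determined by the length of $\omega$.

The second sum shows that $f_j$ has zero symbol for $j\geq1$. The first shows that $[y,f_0]$ has zero symbol. Now $\mathrm{ad}_y$ is injective on Lie words in the free letters, and the factor containing $y$ is recognizable. So $f_0$ has zero symbol as well. Thus $e\in F_{p-1}$, a contradiction.
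\end{proof}

Suppose now that $X$ and $Y$ carry actions of $\fa$, and take two generic modules $W_2,W_3$. Write $e_i$ for $e$ applied with $W=W_i$, and $r_i$ for the coaction of $W_i$ followed by the action on $X$ or $Y$. Put
\[ d(e)=[r_2,e_3]+[e_2,r_3]+[e_2+e_3,r_{23}] . \]

\begin{lem}\label{lem:Cocycle}
Let $e$ be $W$-descending, and zero for $W=\one$.
\begin{enumerate}
\item Evaluate $d(e)$ on $1\in M=W_2$, and apply $\mathrm{pr}$ to that factor. The result is $-\partial e$ plus a simple morphism. In particular $\partial e$ is simple if $d(e)=0$.
\item If $e=c\rho$ and $d(e)=0$, then $c([x,y])=[x,c(y)]-[y,c(x)]$, where $c(x)$ denotes $c(\,\cdot\ot x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) No sorted term of $e$ has $\alpha_W$ empty, so $e_2$ and $r_2$ both kill $1\in M$. What remains is $e_2r_{23}+[e_3,r_{23}]$. Since $r_{23}(1\ot w)=w_1\ot w_0$, the first term is simple and the second is $-\partial e$.

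(2) On $v\ot w\in W_2\ot W_3$, equations~\eqref{eq:DY2} and~\eqref{eq:DY3} give $[e_2+e_3,r_{23}]=c([w_1,v_1])\ot v_0\ot w_0$. The other two terms give $([v_1,c(w_1)]-[w_1,c(v_1)])\ot v_0\ot w_0$. Cancel the two coactions.
\end{proof}

To \emph{isolate} a strand is to kill all diagrams with an arrow between it and another strand. This respects~\eqref{eq:6T} and is an algebra homomorphism $\cA^f(n)\to\cA^f(1)\ot\cA^f(n-1)$.

\begin{lem}\label{lem:Attached}
\begin{enumerate}
\item Let $s\in\cA^f(1)\ot\cA^f(1)$ have positive degree in both factors. If $[s_{12}+s_{13},r_{23}]=0$ and $[s_{12},r_{13}]+[r_{13},s_{23}]=0$, then $s=0$.
\item For every $R$-matrix, $R-1$ is attached, with $W$ the second strand.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $s\neq0$, and write it as a sum of terms $g\ot e$ with independent $g$'s. By the first equation each $e$ satisfies $d(e)=0$, with $X=Y=\one$. By lemmas~\ref{lem:Cocycle}(1) and~\ref{lem:Key}, each $e$ is a multiple of $t$. So $s=g\ot t$ and $[t_2+t_3,r_{23}]=0$.

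The second equation now reads $[g_1,r_{13}]\,t_2=[t_3,r_{13}]\,g_2$. By~\eqref{eq:Kink}, $[t_3,r_{13}]=\pi D\rho\neq0$. Hence $g=\gamma t$ for a scalar $\gamma$, and $2\gamma[t_3,r_{13}]\,t_2=0$. Thus $s=0$ after all.

(2) Let $R^0$ be $R$ with its strands isolated. If $R^0\neq1$, let $s$ be the lowest term of $R^0-1$. It has positive degree in both factors. Isolating strand $1$ or strand $2$ in~\eqref{eq:YB} gives, in degree $\deg s+1$, the two equations in (1). So $R^0=1$.
\end{proof}

Now fix an $R$-matrix. For a tensor product $Y=Y_1\ot\cdots\ot Y_m$ of Drinfeld--Yetter modules and a new generic module $W$, define an operator on $Y\ot W$ by
\[ L_Y=R_{Y_1,W}\cdots R_{Y_m,W} . \]
Trivial factors do not contribute to it. Call a morphism $f:Y\to Y'$ between such products \emph{$R$-linear} if $fL_Y=L_{Y'}f$. Composites and tensor products of $R$-linear morphisms are $R$-linear. The next lemma says that $M$ is still free on one generator for this notion.

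\begin{lem}\label{lem:Free}
\begin{enumerate}
\item An $R$-linear morphism $M\ot X^\circ\to Y$ is determined by its restriction to $1\ot X$.
\item For every $Y$ there is an $R$-linear $\lambda_Y:M\ot Y^\circ\to Y$ with $\lambda_Y(1\ot y)=y$. In degree $0$ it is the action of $U(\fa)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The lowest term of an $R$-linear morphism commutes with the degree $1$ part of $L$. Cancelling the coaction of $W$ shows that this term is $\fa$-linear. So it is zero if it vanishes on $1\ot X$.

(2) We may assume that the factors of $Y$ are generic. Put $X=M\ot Y^\circ$. We start with the action of $U(\fa)$ and correct it degree by degree. Let $\lambda$ be the current approximation, and let
\[ E=L_Y\lambda-\lambda L_X \]
have lowest term $e$, of degree $n\geq2$. By lemma~\ref{lem:Attached}(2), $L_X-1$ and $L_Y-1$ are attached, and hence so is $e$.

By~\eqref{eq:YB}, both $L_X$ and $L_Y$ satisfy $L_2L_3R_{23}=R_{23}L_3L_2$, where the subscripts refer to $W_2$ and $W_3$. Therefore
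\[ (L_2E_3+E_2L_3)R_{23}=R_{23}(L_3E_2+E_3L_2). \]
In degree $n+1$ this says that $d(e)=0$. By lemmas~\ref{lem:Cocycle}(1) and~\ref{lem:Key}, and because $e$ is attached, $e=c\rho$. By lemma~\ref{lem:Cocycle}(2), the formula $x(y,z)=(xy+c(x)z,\,xz)$ is an action of $\fa$ on $Y\oplus X$.

For $h\in U(\fa)$, let $\phi(h\ot y)$ be the $Y$-component of $h(0,1\ot y)$. Then $\phi:X\to Y$ has degree $n-1$, it vanishes on $1\ot Y$, and $\phi(xz)=x\phi(z)+c(x)z$. Replacing $\lambda$ by $\lambda+\phi$ changes $E$ by $-c\rho$ plus higher terms, which removes $e$. The corrections converge to $\lambda_Y$.
\end{proof}

The rest is a reconstruction argument in the spirit of~\cite{FRT}.

\begin{proof}[Proof of proposition~\ref{prop:Reconstruction}]
Let $H=M$, and write $h\cdot y=\lambda_Y(h\ot y)$. Define the product, the coproduct and the coaction by
\[ hh'=h\cdot h',\qquad\Delta(h)=h\cdot(1\ot1),\qquad w_{(1)}\ot w_{(0)}=R_{M,W}(1\ot w). \]
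The map $\Delta:M\to M\ot M$ is $R$-linear. So is the usual counit $\varepsilon:M\to\one$, because every sorted term of $R-1$ ends with an action on the first strand. The $R$-linearity of $\lambda_Y$, applied to $1\ot y\ot w$, gives
\begin{equation}\label{eq:L}
L_Y(y\ot w)=w_{(1)}\cdot y\ot w_{(0)} .
\end{equation}
In particular~\eqref{eq:RfromH} holds.

Let $f$ be $R$-linear. In each of the following identities both sides are $R$-linear in $h$, with the other arguments in trivial modules, and they agree at $h=1$. So the identities hold by lemma~\ref{lem:Free}(1):
\begin{gather*}
f(h\cdot y)=h\cdot f(y),\qquad h\cdot1=h,\qquad h\cdot(y\ot y')=h_{(1)}\cdot y\ot h_{(2)}\cdot y',\\
(\Delta\ot1)\Delta h=(1\ot\Delta)\Delta h,\qquad(\varepsilon\ot1)\Delta h=h=(1\ot\varepsilon)\Delta h .
\end{gather*}
For the same reason $h$ acts on a trivial module by $\varepsilon(h)$. Taking $f=\lambda_Y$ gives $(hh')\cdot y=h\cdot(h'\cdot y)$. Taking $f=\Delta$ and $f=\varepsilon$ shows that these maps are multiplicative. So $H$ is a bialgebra, equal to $U(\fa)$ in degree $0$, and each $Y$ is an $H$-module.

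Equation~\eqref{eq:L} for $y=1\ot1\in M\ot M$, and for $Y=\one$, gives the comodule axioms. Equation~\eqref{eq:YB} says that $R_{M,V}$ followed by the flip is an $R$-linear morphism $M\ot V\to V\ot M$. It therefore commutes with the action of $h$, and on $1\ot v$ this is~\eqref{eq:YD}. Finally $\kappa(v)=v\ot1+\rho(v)+\cdots$, so $H$ is a universal quantization by remark~\ref{rem:FirstOrder}.

Suppose that $H'$, with a lift whose action we write as $*$, gives the same $R$. The comodule axiom gives the analogue of~\eqref{eq:L} for $H'$, so every $H'$-linear morphism is $R$-linear. The map $\theta:H'\to M$, $\theta(h)=h*1$, is $H'$-linear, and it is the identity in degree $0$. Hence $\theta(h)\ot y\mapsto h*y$ defines an $R$-linear morphism $M\ot Y^\circ\to Y$, which must be $\lambda_Y$. That is, $\theta(h)\cdot y=h*y$. Taking $y=\theta(h')$ and $y=1\ot1$ shows that $\theta$ preserves the product and the coproduct. So $\theta$ is an equivalence.
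\end{proof}

This completes the proof of theorem~\ref{thm:Flat}.

\subsection{The Virtual Version: Adding Over and Under}

We prove theorem~\ref{thm:Virtual}. Let $Z$ be a homomorphic expansion of virtual pure tangles. The image of $Z(\sigma_{12})$ in $\hA^f(2)$ is an $R$-matrix. By proposition~\ref{prop:Unitary} it respects the relation $\sigma_{12}=\sigma_{21}^{-1}$. So $Z$ descends to the flat quotient, and proposition~\ref{prop:Reconstruction} gives a universal quantization.

Conversely, making all arrows descending defines a section $\cA^f(n)\to\cA^v(n)$ of the projection. It is well defined because, up to sign, each 6T relation in $\cA^f$ is one whose sites are in order. It is multiplicative, and it commutes with adding and deleting strands when their order is kept. So it identifies $R$-matrices with the virtual expansions for which $Z(\sigma_{12})$ is descending, and it takes conjugate $R$-matrices to conjugate expansions. The remaining claims now follow from theorem~\ref{thm:Flat}.\qed

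\subsection{Classification of the Symmetries}

We prove theorem~\ref{thm:GRT}. Throughout, $\epsilon^2=0$. The group $G$ is the exponential of the Lie algebra of derivations of $\hA^f$ which raise the degree. A homogeneous derivation is given by its value $\xi\in\cA^f(2)$ on $r_{12}$. This value has degree at least $2$, it is killed by deleting either strand, and
\begin{equation}\label{eq:Linear}
d(\xi)+[r_{12}+r_{13},\xi_{23}]=0 ,
\end{equation}
which says that $r+\epsilon\xi$ satisfies~\eqref{eq:6T}. The required antisymmetry of $\xi$ is automatic. Indeed, adding~\eqref{eq:Linear} to its image under $1\leftrightarrow2$ gives $[\xi_{12}+\xi_{21},r_{13}+r_{23}]=0$, and lemma~\ref{lem:NoInvariants} applies. The inner derivations are $\xi=[u_1+u_2,r_{12}]$ with $u\in\cA^f(1)$.

Similarly, a \emph{Lie bialgebra derivation} of degree $n\geq1$ is a pair $\psi=(\mu',\delta')$ of morphisms of degrees $n$ and $n+1$ such that $(\mu+\epsilon\mu',\delta+\epsilon\delta')$ is a Lie bialgebra structure on $\fa$. It is inner if this structure is obtained by conjugating with $1+\epsilon g$ for some $g\in\mathrm{End}(\fa)$. The quotient by inner derivations is the positive loop order part of the zeroth cohomology of the derivation complex of the Lie bialgebra properad. We use the following result.

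\begin{thm}[Merkulov--Willwacher \cite{MW1}, based on \cite{W1,W2}]\label{thm:MW}
The completed Lie algebra of Lie bialgebra derivations of positive degree, modulo inner ones, is the Lie algebra $\mathfrak{grt}_1$ of $\mathrm{GRT}_1$.
\end{thm}

Evaluate $\psi$ on the Lie bialgebra $\fb=\fa\oplus V$ from proposition~\ref{prop:Lift}. This gives a Drinfeld--Yetter structure $(\pi+\epsilon\pi',\rho+\epsilon\rho')$ on $V$ over the deformed $\fa$. So $\psi$ extends to a derivation of $\bP$, and the extension respects commutators. On descending arrow diagrams it replaces each arrow in turn by
\[ \xi_\psi=\pi'\rho+\pi\rho' , \]
which satisfies the conditions above. If $\psi$ is inner then so is $\xi_\psi$.

\begin{prop}\label{prop:Derivations}
The homomorphism $\psi\mapsto\xi_\psi$ is bijective modulo inner derivations.
\end{prop}
\begin{proof}
Let $\xi$ be a homogeneous derivation of $\cA^f$. We prove surjectivity in three steps.

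\emph{Step 1: $\xi=\pi'\rho+\pi\rho'$ for some $\pi'$ and $\rho'$.} Isolating strand $1$ or $2$ in~\eqref{eq:Linear} gives the equations of lemma~\ref{lem:Attached}(1), so $\xi$ is attached. Let $\Pi$ be the operation which evaluates strand $1$ on $1\in M$, applies $\mathrm{pr}$, and lets the result act on $V_1$. It is a projection onto the morphisms which meet $V_1$ in a single action. It commutes with operations on the other strands, and it fixes $[r_{12}+r_{13},\xi_{23}]$.

Apply the evaluation of lemma~\ref{lem:Cocycle}(1) to~\eqref{eq:Linear}, and then apply $1-\Pi$. We find that $\partial(\xi-\Pi\xi)$ is simple. As $\xi-\Pi\xi$ is attached, lemma~\ref{lem:Key} gives $\xi-\Pi\xi=\pi'\rho$. By definition $\Pi\xi$ has the form $\pi\rho'$.

\emph{Step 2: these come from a deformation of $\fa$.} Put $\pi_\epsilon=\pi+\epsilon\pi'$ and $\rho_\epsilon=\rho+\epsilon\rho'$. Let $\epsilon A$, $\epsilon B$ and $\epsilon C$ be their failures to satisfy~\eqref{eq:DY1}, \eqref{eq:DY3} and~\eqref{eq:DY2}, with suitable signs. By the calculation in proposition~\ref{prop:Descending}, equation~\eqref{eq:Linear} reads
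\[ A_1\rho_2\rho_3+\pi_1B_2\rho_3+\pi_1\pi_2C_3=0, \]
where subscripts denote strands. The last two terms meet strand $1$ in a single action, so by proposition~\ref{prop:Sorting} the morphism $A$ factors through a single action. Likewise $C$ factors through a single coaction. Hence there are unique antisymmetric $\mu'$ and $\delta'$ such that $A$ and $C$ vanish once $\mu,\delta$ are replaced by $\mu+\epsilon\mu',\delta+\epsilon\delta'$. The displayed equation still holds after this replacement, and cancellation gives $B=0$.

The Jacobi and co-Jacobi identities follow from~\eqref{eq:DY1} and~\eqref{eq:DY2} by cancelling $\pi_\epsilon$ and $\rho_\epsilon$. For the cocycle identity, apply $\rho_\epsilon$ to both sides of~\eqref{eq:DY1} and expand by~\eqref{eq:DY3}. The difference is the failure of the cocycle identity, with its first factor acting on $v$, and we cancel this action. So $\psi=(\mu',\delta')$ is a Lie bialgebra derivation.

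\emph{Step 3: $\xi-\xi_\psi$ is inner.} After subtracting the deformation defined by $\psi$, we may assume that $\mu'=\delta'=0$. Evaluate $(\pi_\epsilon,\rho_\epsilon)$ on the $\fb$-module $N$ from proposition~\ref{prop:Lift}, and write $\pi_\epsilon(v\ot o)=(1+\epsilon u)v$. Axioms~\eqref{eq:DY1} and~\eqref{eq:DY3}, applied to $o$, say that $1+\epsilon u$ is an isomorphism from $(V,\pi,\rho)$ to $(V,\pi_\epsilon,\rho_\epsilon)$. So the derivation is inner.

For injectivity, let $\xi_\psi$ be inner. After conjugating on $V$ we have $\pi'\rho+\pi\rho'=0$. By proposition~\ref{prop:Sorting}, $\pi'=\pi g$ and $\rho'=-g\rho$ for some $g\in\mathrm{End}(\fa)$. The deformed bracket and cobracket are determined by $\pi_\epsilon$ and $\rho_\epsilon$, as in step 2. So they are conjugate to $\mu$ and $\delta$, and $\psi$ is inner.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:GRT}]
The first statement follows by exponentiating proposition~\ref{prop:Derivations} and theorem~\ref{thm:MW}. For the second, it suffices to show that $G$ acts freely and transitively on $R$-matrices. These exist by~\cite{EK2} and theorem~\ref{thm:Flat}.

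An element of $G$ which sends $r$ to $r+\xi+\cdots$ changes any $R$-matrix by $\xi$ plus higher terms. So the action is free. If two $R$-matrices first differ in degree $n\geq2$, their difference $\xi$ in that degree satisfies~\eqref{eq:Linear}, by the degree $n+1$ part of~\eqref{eq:YB}. The exponential of this derivation makes them agree through degree $n$. These corrections converge, so the action is transitive.
\end{proof}

\subsection{Examples}\label{sec:Examples}
\begin{enumerate}
\item On a Lie bialgebra with $\delta=0$, take $H=U(\fa)$ with the given action and the coaction $\exp(\rho)$. Then~\eqref{eq:RfromH} gives $R=\exp(r_{12})$. This is the formula for the expansion of welded knots in~\cite{WKO1}.
\item The cyclic second Reidemeister move imposes the relation XII of~\cite{BHLR}, which equates two parallel arrows with two crossed ones. As a sorted diagram, their difference has $\omega_{V_1}=y_1y_2$ and $\alpha_{V_2}=[y_1,y_2]$, so it equals $\pi D\rho$. Thus the cyclic move corresponds to the involutivity condition $\mu\delta=0$.
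\end{enumerate}

\subsection{Remarks}
\begin{enumerate}
\item Drinfeld associators also form a torsor under $\mathrm{GRT}_1$. So by theorem~\ref{thm:GRT}, flat expansions up to conjugation have exactly as many parameters as associators. Merkulov and Willwacher~\cite{MW2} prove the corresponding statement for the homotopy version of universal quantizations.
\item We give no new construction of an expansion, and existence still rests on~\cite{EK2}. We also do not classify the virtual expansions which lie over a given flat one without being descending.
\item The tangles in~\cite{Chu} are taken modulo the cyclic moves as well. Our proof does not cover that version, because lemma~\ref{lem:Key} uses the independence of sorted diagrams, which fails once $\mu\delta=0$. Note however that $\fa\oplus V$ is involutive exactly when $\fa$ is involutive and $t=0$ on $V$, and that $t=0$ is the linear form of the first Reidemeister move.
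\end{enumerate}

\begin{conjecture}
For flat virtual pure tangles modulo all Reidemeister moves, conjugacy classes of homomorphic expansions are in bijection with equivalence classes of universal quantizations of involutive Lie bialgebras which satisfy $S^2=1$.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{ATL} A.~Appel and V.~Toledano Laredo, \emph{Uniqueness of Coxeter structures on Kac--Moody algebras}, Adv. Math. \textbf{347} (2019).
\bibitem{BN} D.~Bar-Natan, \emph{On associators and the Grothendieck--Teichm\"uller group I}, Selecta Math. \textbf{4} (1998).
\bibitem{WKO1} D.~Bar-Natan and Z.~Dancso, \emph{Finite-type invariants of w-knotted objects I: w-knots and the Alexander polynomial}, Algebr. Geom. Topol. \textbf{16} (2016).
\bibitem{WKO2} D.~Bar-Natan and Z.~Dancso, \emph{Finite type invariants of w-knotted objects II: tangles, foams and the Kashiwara--Vergne problem}, Math. Ann. \textbf{367} (2017).
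\bibitem{BDV} D.~Bar-Natan, Z.~Dancso and R.~van der Veen, \emph{Over then under tangles}, arXiv:2007.09828.
\bibitem{BHLR} D.~Bar-Natan, I.~Halacheva, L.~Leung and F.~Roukema, \emph{Some dimensions of spaces of finite type invariants of virtual knots}, arXiv:0909.5169.
\bibitem{Brochier} A.~Brochier, \emph{Virtual tangles and fiber functors}, J. Knot Theory Ramifications \textbf{28} (2019).
\bibitem{Chu} K.~Chu, \emph{Classification of flat virtual pure tangles}, arXiv:1209.4589.
\bibitem{DHR} Z.~Dancso, I.~Halacheva and M.~Robertson, \emph{A topological characterisation of the Kashiwara--Vergne groups}, Trans. Amer. Math. Soc. \textbf{376} (2023).
\bibitem{Drinfeld} V.~G.~Drinfeld, \emph{On some unsolved problems in quantum group theory}, Lecture Notes in Math. \textbf{1510}, Springer, 1992.
\bibitem{En1} B.~Enriquez, \emph{Quantization of Lie bialgebras and shuffle algebras of Lie algebras}, Selecta Math. \textbf{7} (2001).
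\bibitem{En2} B.~Enriquez, \emph{A cohomological construction of quantization functors of Lie bialgebras}, Adv. Math. \textbf{197} (2005).
\bibitem{EE} B.~Enriquez and P.~Etingof, \emph{On the invertibility of quantization functors}, J. Algebra \textbf{289} (2005).
\bibitem{EK1} P.~Etingof and D.~Kazhdan, \emph{Quantization of Lie bialgebras I}, Selecta Math. \textbf{2} (1996).
\bibitem{EK2} P.~Etingof and D.~Kazhdan, \emph{Quantization of Lie bialgebras II}, Selecta Math. \textbf{4} (1998).
\bibitem{FRT} L.~Faddeev, N.~Reshetikhin and L.~Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. \textbf{1} (1990).
\bibitem{GPV} M.~Goussarov, M.~Polyak and O.~Viro, \emph{Finite-type invariants of classical and virtual knots}, Topology \textbf{39} (2000).
\bibitem{Haviv} A.~Haviv, \emph{Towards a diagrammatic analogue of the Reshetikhin--Turaev link invariants}, PhD thesis, Hebrew University, 2002.
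\bibitem{Kauffman} L.~H.~Kauffman, \emph{Virtual knot theory}, European J. Combin. \textbf{20} (1999).
\bibitem{MW1} S.~Merkulov and T.~Willwacher, \emph{Deformation theory of Lie bialgebra properads}, in Geometry and Physics, Vol.~I, Oxford University Press, 2018.
\bibitem{MW2} S.~Merkulov and T.~Willwacher, \emph{Classification of universal formality maps for quantizations of Lie bialgebras}, Compos. Math. \textbf{156} (2020).
\bibitem{Polyak} M.~Polyak, \emph{On the algebra of arrow diagrams}, Lett. Math. Phys. \textbf{51} (2000).
\bibitem{W1} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. \textbf{200} (2015).
\bibitem{W2} T.~Willwacher, \emph{The oriented graph complexes}, Comm. Math. Phys. \textbf{334} (2015).
\bibitem{Woronowicz} S.~L.~Woronowicz, \emph{Differential calculus on compact matrix pseudogroups (quantum groups)}, Comm. Math. Phys. \textbf{122} (1989).
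\end{thebibliography}

\end{document}
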